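\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsthm,mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\ol}{\overline}
\newcommand{\rd}{\partial}
\newcommand{\step}[1]{\underline{\textbf{Step #1.}}}

\begin{document}

\title[Blow-up rates for Calogero--Moser derivative NLS]
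{A short proof of the classification of blow-up rates for Calogero--Moser derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B44 (primary), 35Q55, 37K10}
\keywords{Calogero--Moser derivative nonlinear Schr\"odinger equation, quantized blow-up, multi-bubble blow-up, Lax pair, Cauchy transform}

\begin{abstract}
Jeong, K.~Kim, T.~Kim, and Kwon classified the $H^{2L+1}(\R)$ solutions of the Calogero--Moser derivative nonlinear Schr\"odinger equation that blow up at a finite time $T$ by concentrating one soliton. The scale satisfies either $\lambda(t)\sim(T-t)^{2k}$ for an integer $1\le k\le L$, or $\lambda(t)\lesssim(T-t)^{2L+\frac32}$. We give a short proof of their theorem under the same hypotheses, including the asymptotics of the phase and the center.

The main observation is that $w=(1+\Pi_+|u|^2)^{-1}$ and $wu$ keep the regularity of the initial data up to the blow-up time. Bubbles form at the zeros of $w(T,\cdot)$, and the dichotomy follows from Taylor's formula. The argument applies to any number of bubbles: they concentrate at distinct points, and each of them obeys the same dichotomy.
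\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns finite-time blow-up for the \emph{Calogero--Moser derivative nonlinear Schr\"odinger equation}
\begin{equation}\label{CM}\tag{CM-DNLS}
 i\rd_tu+\rd_{xx}u+2D_+(|u|^2)u=0,\qquad u:[0,T)\times\R\to\C .
\end{equation}
Here $D_+=-i\rd_x\Pi_+$, and $\Pi_+$ is the Fourier multiplier with symbol $\mathbf 1_{(0,\infty)}$. The possible rates of single-bubble blow-up were determined by Jeong, K.~Kim, T.~Kim, and Kwon \cite{JKKK} through a long modulation analysis. We reprove their theorem by \emph{writing $u$ as a quotient of two functions that do not blow up}.

\subsection{Calogero--Moser derivative nonlinear Schr\"odinger equation}
The equation goes back to \cite{ABW}, where it describes a continuum of Calogero--Moser particles. It is invariant under the modulations
\[
 [f]_{\lambda,\gamma,x_0}(x)\coloneqq\frac{e^{i\gamma}}{\sqrt\lambda}f\Big(\frac{x-x_0}{\lambda}\Big),
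\]
with time rescaled by $\lambda^2$, and it has the static solution
\[
 \calR(x)=\frac{\sqrt2}{x+i},
\]
called the \emph{soliton}. G\'erard and Lenzmann \cite{GL} found a Lax pair and a hierarchy of conservation laws for \emph{chiral} solutions, those with $\Pi_+u=u$. Killip, Laurens, and Vi\c{s}an \cite{KLV} proved an explicit formula in the same class. The Lax pair does not require chirality \cite{CP,KKK}, and we never assume it.

\subsection{Blow-up and soliton resolution}
K.~Kim, T.~Kim, and Kwon \cite{KKK} constructed smooth solutions that concentrate a soliton at the scale $\lambda(t)\sim(T-t)^2$. Jeong and T.~Kim \cite{JK} then obtained all the \emph{quantized rates} $\lambda(t)\sim(T-t)^{2k}$. By the soliton resolution theorem of T.~Kim and Kwon \cite{KK}, every $H^1$ solution that blows up in finite time is a finite sum of concentrating solitons plus a remainder that converges in $L^2$. See \cite{TZ} for a conditional version for chiral $L^2$ data. The work \cite{JKKK} classifies the rates when there is exactly one soliton.

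The closest later result that we know is due to Chen and Lenzmann \cite{CL}. They treat chiral finite-gap data on the torus, for which the explicit formula reduces the flow to an analytic family of matrices. They prove that the bubbles concentrate at distinct points and that all rates are quantized. They also announce a construction of blow-up on the line from rational data.

\subsection{Main result}
The setting of \cite{JKKK} is the following.

\begin{assum}[Single-bubble blow-up]\label{assum}
The $H^1$ solution $u$ of \eqref{CM} blows up at a time $0<T<\infty$. There are parameters $(\lambda,\gamma,x)(t)\in(0,\infty)\times\R/2\pi\Z\times\R$, a point $x^*\in\R$, and a function $u^*\in L^2$ such that, as $t\to T$,
\begin{equation}\label{eq:assum}
 u(t)-[\calR]_{\lambda(t),\gamma(t),x(t)}\to u^*\ \text{ in }L^2,\qquad x(t)\to x^*.
\end{equation}
\end{assum}

\begin{thm}[{Single-bubble classification, \cite[Theorem~1.3]{JKKK}}]\label{thm:main}
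Suppose that Assumption~\ref{assum} holds and that $u(0)\in H^{2L+1}(\R)$ for an integer $L\ge1$. Then there is $\nu^*\in\R$ such that
\begin{equation}\label{eq:center}
 x(t)=x^*+2\nu^*(T-t)+O((T-t)^2),
\end{equation}
and exactly one of the following holds as $t\to T$.
\begin{enumerate}
\item \textbf{Quantized regime.} For some integer $1\le k\le L$, some $\ell\in(0,\infty)$, and some $\gamma^*\in\R/2\pi\Z$,
\begin{equation}\label{eq:quantized}
 \lambda(t)=(\ell+o(1))(T-t)^{2k},\qquad\gamma(t)=\gamma^*+o(1).
\end{equation}
\item \textbf{Exotic regime.} We have
\begin{equation}\label{eq:exotic}
 \lambda(t)\lesssim(T-t)^{2L+\frac32}.
\end{equation}
\end{enumerate}
\end{thm}

We use Assumption~\ref{assum} only at the very end, to compare its parameters with the ones we construct. The proof therefore gives the following statement as well.

\begin{thm}[Any number of bubbles]\label{thm:multi}
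Let $u$ be a solution of \eqref{CM} with $u(0)\in H^{2L+1}(\R)$, $L\ge1$, that blows up at a time $0<T<\infty$. Then there are $N\ge1$ pairwise distinct points $x_1^*,\dots,x_N^*$, parameters $(\lambda_j,\gamma_j,x_j)(t)$, and $u^*\in L^2$ such that
\[
 u(t)-\sum_{j=1}^N[\calR]_{\lambda_j(t),\gamma_j(t),x_j(t)}\to u^*\ \text{ in }L^2\quad\text{as }t\to T.
\]
Each triple $(\lambda_j,\gamma_j,x_j)$ satisfies \eqref{eq:center} with $x^*=x_j^*$, and exactly one of \eqref{eq:quantized} and \eqref{eq:exotic}. The regime and the constants may depend on $j$.
\end{thm}

\subsection{Comments on Theorems~\ref{thm:main} and~\ref{thm:multi}}

\begin{rem}[Method and novelties]
The proof in \cite{JKKK} starts from a gauge transform and the estimates behind soliton resolution. It then establishes coercivity of linearized operators up to third order, and closes an approximate ODE system for the modulation parameters, the radiation parameters, and their quadratic interactions. We need none of these steps, and we do not use the explicit formula. The only result on \eqref{CM} that we quote without proof is local well-posedness.

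The new ingredient is Proposition~\ref{prop:uniform}. It converts the conservation laws into Sobolev bounds for solutions of arbitrary mass. To our knowledge, Theorem~\ref{thm:multi} is also new when $N\ge2$.
\end{rem}

\begin{rem}[Ideas taken from earlier work]
The iterates of the Lax operator were used as nonlinear derivatives in \cite{KKK,JK,JKKK}. From \cite{JKKK} we take the complex parameter $\sqrt\lambda e^{i\gamma}$, and the idea of reading the rate from its first nonzero Taylor coefficient at $T$. The rate is an order of vanishing in \cite{CL} as well.

Writing a solution as a quotient is the starting point of Hirota's bilinear method; see \cite{Mat} for this equation. Our change of variables has the form of the Aronszajn--Krein formula for rank-one perturbations. The identity \eqref{eq:isometry} is a version of the $L^2$ theory of normalized Cauchy transforms, which goes back to Clark and Aleksandrov; see \cite{CMR,LT}. Quadratic recursions such as those of Lemma~\ref{lem:W} are familiar from the Cauchy matrix approach to integrable systems \cite{NAH}. We prove all the identities that we need.
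\end{rem}

\subsection{Strategy of the proof}
Put $m=\Pi_+|u|^2$. Since $\Re m=\frac12|u|^2\ge0$, we can define
\begin{equation}\label{eq:wv}
 w\coloneqq\frac1{1+m},\qquad v\coloneqq wu,\qquad\text{so that}\qquad u=\frac vw .
\end{equation}
For the soliton $u=[\calR]_{\lambda,\gamma,0}$, these functions are
\[
 w=\frac{x+i\lambda}{x+i\lambda+i},\qquad v=\frac{\sqrt{2\lambda}\,e^{i\gamma}}{x+i\lambda+i}.
\]
Both stay smooth as $\lambda\to0$. The concentration appears as a simple zero of $w$, and $\sqrt\lambda e^{i\gamma}$ can be read from $v$ at that zero. We show that every solution behaves in this way.

\smallskip
\emph{1.~Regularized variables.} The Lax structure provides nonlinear derivatives $u_j$ of $u$ with conserved $L^2$ norms. We apply an explicit $L^2$ isometry to each $u_j$ and obtain a pair $Y_j=(v_j,p_j)$. The first pair is $Y_0=(v,1-w)$.

\smallskip
\emph{2.~Uniform estimates.} Up to lower order terms, $\rd_xY_j=Y_{j+1}$ and $\rd_tY_j=iY_{j+2}$. The $u_j$ satisfy similar equations, whose coefficients involve the unbounded function $u$. In the new equations its role is played by $Y_0$, which is bounded by its definition. Elementary product estimates then bound $Y_j$ in $H^{2L+1-j}$ up to time $T$.

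\smallskip
\emph{3.~Modulation estimates.} At a zero of $w(T,\cdot)$ we have $\rd_xw=-i$. Hence $\Im w=0$ defines a curve $x=\xi(t)$, which is the center of a bubble. The scale and phase of this bubble are encoded in $Z(t)=\frac i{\sqrt2}v(t,\xi(t))$, and
\[
 Z'=-\tfrac i{\sqrt2}v_1(t,\xi(t))+O(|Z|),\qquad Z(T)=0.
\]

\smallskip
\emph{4.~Identification of the rates.} The function $v_1$ has $2L$ space derivatives in $L^2$, and one time derivative costs two space derivatives. Its restriction to the curve therefore has $L-\frac14$ derivatives in the H\"older sense. So either $Z$ vanishes at $T$ to an integer order $k\le L$, or $|Z|\lesssim(T-t)^{L+\frac34}$.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes notation and states the Lax structure. Section~\ref{sec:reg} proves the uniform estimates, Section~\ref{sec:mod} the modulation estimates, and Section~\ref{sec:class} the two theorems. Appendix~\ref{app} verifies the Lax structure.

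\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}
We use the local theory of de Moura and Pilod \cite{MP}; see also \cite[Theorem~1.1]{CFL}. For $s>\frac12$, \eqref{CM} is locally well-posed in $H^s(\R)$, with a time of existence bounded below in terms of $\|u(0)\|_{H^s}$.

From now on $n\coloneqq2L+1\ge3$, and $u\in C([0,T);H^n)$ is a solution whose maximal time of existence $T$ \emph{in $H^n$} is finite. Thus $\|u(t)\|_{H^n}\to\infty$ as $t\to T$. The time $T$ is at most the blow-up time in $H^1$, and Lemma~\ref{lem:Sigma} will show that the two are equal. The equation gives $u\in C^1([0,T);H^{n-2})$. Implicit constants may depend on the solution, but not on $t$ or $x$.

\smallskip
\noindent\underline{\textit{Hardy spaces.}}
Let $\Pi_-=1-\Pi_+$ and $L^2_\pm=\Pi_\pm L^2$. For $f,g\in L^2$,
\begin{equation}\label{eq:Pi}
 \ol{\Pi_+f}=\Pi_-\ol f,\qquad\int f\,\Pi_+g=\int g\,\Pi_-f .
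\end{equation}
In particular, $\int fg=0$ if $f,g\in L^2_+$. The Poisson extension of a function in $L^2_+$ is holomorphic in the upper half-plane. Multiplication by a bounded holomorphic function, for example by an element of $L^2_+\cap L^\infty$, preserves $L^2_+$. Since $f\Pi_+g-g\Pi_-f=\Pi_+f\,\Pi_+g-\Pi_-f\,\Pi_-g$, it follows that
\begin{equation}\label{eq:product}
 \Pi_+(f\,\Pi_+g-g\,\Pi_-f)=\Pi_+f\,\Pi_+g,\qquad f\in H^1,\ g\in L^2 .
\end{equation}

\smallskip
\noindent\underline{\textit{Space-time regularity.}}
For an integer $s\ge0$, define
\[
 X^s\coloneqq\{f:\ \rd_t^k\rd_x^lf\in L^\infty((0,T);L^2(\R))\text{ whenever }2k+l\le s\}.
\]
This space is preserved by $\Pi_+$ and by complex conjugation. We write $C^{k,\alpha}$ for the bounded functions whose derivatives of order at most $k$ are bounded and $\alpha$-H\"older.

\begin{lem}\label{lem:X}
The following hold.
\begin{enumerate}
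\item If $s\ge1$, then $X^s\subset L^\infty_{t,x}$, $X^s\cdot X^s\subset X^s$, and $X^s\cdot X^{s-1}\subset X^{s-1}$.
\item $X^{2L+1}\subset C^{L-1,1}([0,T]\times\R)$ and $X^{2L}\subset C^{L-1,\frac34}([0,T]\times\R)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $f\in X^s$ and $2k+l\le s-1$, then $\rd_t^k\rd_x^lf\in L^\infty_tH^1_x\subset L^\infty_{t,x}$. This proves (1), because every term in the Leibniz formula has one factor of this kind and one factor in $L^\infty_tL^2_x$. It also proves the first inclusion in (2).

If $f\in X^{2L}$ and $k+l\le L-1$, then $g=\rd_t^k\rd_x^lf$ belongs to $X^2$. So $g$ is bounded and Lipschitz in $x$, and the Gagliardo--Nirenberg inequality gives
\[
 \|g(t)-g(t')\|_{L^\infty}\lesssim\|g(t)-g(t')\|_{L^2}^{3/4}\,\|g(t)-g(t')\|_{H^2}^{1/4}\lesssim|t-t'|^{3/4}.\qedhere
\]
\end{proof}

\subsection{Lax structure}
Define
\[
 \calD h\coloneqq\rd_xh-iu\,\Pi_+(\ol uh),\qquad u_j\coloneqq\calD^ju,\qquad m_{jk}\coloneqq\Pi_+(u_j\ol{u_k}).
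\]
Thus $u_0=u$ and $m_{00}=m$; the initial datum is always written $u(0)$. We have $u_j\in C([0,T);H^{n-j})$ for $0\le j\le n$. We use $m_{jk}$ only when $\min(j,k)\le2$, and then $m_{jk}\in C([0,T);H^{n-\max(j,k)})$.

The next statement is known \cite{GL,KKK}. For completeness, we prove it in Appendix~\ref{app}.

\begin{prop}[Hierarchy of conservation laws]\label{prop:Lax}
For $0\le j\le n$, the norm $\|u_j(t)\|_{L^2}$ is independent of $t$. For $0\le j\le n-2$, we have $u_j\in C^1([0,T);L^2)$ and
\begin{equation}\label{eq:uj}
 \rd_tu_j=iu_{j+2}+m_{j1}u-m_{j0}u_1 .
\end{equation}
\end{prop}

The functions $m_{j0}$ satisfy almost the same equations as the $u_j$. We therefore group them into the $\C^2$-valued functions $W_j\coloneqq(u_j,m_{j0})$, and we set $\bfe\coloneqq(0,1)$.

\begin{lem}\label{lem:W}
We have
\begin{align}
 \rd_xW_j&=W_{j+1}+im_{j0}W_0+m_{j1}\bfe,&&0\le j\le n-1,\label{eq:Wx}\\
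 \rd_tW_j&=iW_{j+2}+m_{j1}W_0-m_{j0}W_1-im_{j2}\bfe,&&0\le j\le n-2.\label{eq:Wt}
\end{align}
\end{lem}

\begin{proof}
The first components are the definition of $u_{j+1}$ and \eqref{eq:uj}. Together with \eqref{eq:Pi}, they give, respectively,
\begin{align*}
 \rd_x(u_j\ol u)&=u_{j+1}\ol u+u_j\ol{u_1}+i\big[|u|^2\Pi_+(u_j\ol u)-u_j\ol u\,\Pi_-|u|^2\big],\\
 \rd_t(u_j\ol u)&=iu_{j+2}\ol u-iu_j\ol{u_2}+\big[|u|^2\Pi_+(u_j\ol{u_1})-u_j\ol{u_1}\,\Pi_-|u|^2\big]\\
 &\quad-\big[u_1\ol u\,\Pi_+(u_j\ol u)-u_j\ol u\,\Pi_-(u_1\ol u)\big].
\end{align*}
Apply $\Pi_+$. By \eqref{eq:product}, the three brackets become $m\,m_{j0}$, $m\,m_{j1}$, and $m_{10}m_{j0}$. This proves the second components.
\end{proof}

\section{Regularized variables and uniform estimates}\label{sec:reg}

\subsection{Regularized variables}
Recall $w$ and $v$ from \eqref{eq:wv}. For $t<T$, the holomorphic extension of $m$ has nonnegative real part, namely the Poisson integral of $\frac12|u|^2$. Hence $w$ extends to a bounded holomorphic function, and so $wL^2_+\subset L^2_+$. On the real line,
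\begin{equation}\label{eq:w basic}
 |w|\le1,\qquad\Re w>0,\qquad\frac1w+\frac1{\ol w}=2+|u|^2 .
\end{equation}
Multiplying the last identity by $|w|^2$, we get
\begin{equation}\label{eq:v modulus}
 |v|^2=2\Re w-2|w|^2 .
\end{equation}

For $0\le j\le n$ and $0\le k\le2$, define
\[
 p_j\coloneqq w\,m_{j0}\in L^2_+,\qquad v_j\coloneqq u_j-p_ju,\qquad S_{jk}\coloneqq m_{jk}-p_jm_{0k}.
\]
Since $1-wm=w$, we have $S_{j0}=p_j$, $p_0=1-w$, and $v_0=v$. Our main unknowns are
\[
 Y_j\coloneqq(v_j,p_j)=W_j-p_jW_0 .
\]
In particular, $Y_0=(v,1-w)=wW_0$.

\begin{lem}[Isometry]\label{lem:isometry}
For $0\le j\le n$ and $0\le k\le2$,
\begin{gather}
 \|v_j\|_{L^2}^2+2\|p_j\|_{L^2}^2=\|u_j\|_{L^2}^2,\label{eq:isometry}\\
 S_{jk}=\Pi_+(v_j\ol{v_k}+2p_j\ol{p_k}).\label{eq:S}
\end{gather}
Moreover,
\begin{equation}\label{eq:S01}
 S_{01}+\ol{p_1}=v\,\ol{v_1}+2p_0\ol{p_1}.
\end{equation}
\end{lem}

\begin{proof}
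For any $0\le j,k\le n$, we expand
\[
 v_j\ol{v_k}+2p_j\ol{p_k}=u_j\ol{u_k}-p_j\,u\ol{u_k}-\ol{p_k}\,u_j\ol u+(2+|u|^2)p_j\ol{p_k}.
\]
By \eqref{eq:Pi}, $u\ol{u_k}=m_{0k}+\ol{m_{k0}}$ and $u_j\ol u=m_{j0}+\ol{m_{0j}}$. By \eqref{eq:w basic}, the last term equals $m_{j0}\ol{p_k}+p_j\ol{m_{k0}}$. Therefore
\begin{equation}\label{eq:key}
 v_j\ol{v_k}+2p_j\ol{p_k}=u_j\ol{u_k}-p_jm_{0k}-\ol{p_km_{0j}}.
\end{equation}
Take $k=j$ and integrate. Since $p_j,m_{0j}\in L^2_+$, we have $\int p_jm_{0j}=0$, which gives \eqref{eq:isometry}.

If $k\le2$, then $m_{0k}$ and $p_k$ lie in $L^2_+\cap L^\infty$. Hence $p_jm_{0k}\in L^2_+$ and $\ol{p_km_{0j}}\in L^2_-$, and applying $\Pi_+$ to \eqref{eq:key} gives \eqref{eq:S}. Finally, \eqref{eq:S01} is \eqref{eq:key} for $(j,k)=(0,1)$, because $u\ol{u_1}=m_{01}+\ol{m_{10}}$ and $S_{10}=p_1$.
\end{proof}

\begin{lem}[Equations for $Y_j$]\label{lem:Y}
We have
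\begin{align}
 \rd_xY_j&=Y_{j+1}+p_j(iY_0-Y_1)+S_{j1}(\bfe-Y_0),&&j\le n-1,\label{eq:Yx}\\
 \rd_tY_j&=iY_{j+2}-p_j(Y_1+iY_2)+S_{j1}Y_0-iS_{j2}(\bfe-Y_0),&&j\le n-2.\label{eq:Yt}
\end{align}
\end{lem}

\begin{proof}
At each point $(t,x)$, consider the linear map $\calA(\alpha,\beta)=(\alpha,\beta)-w\beta W_0$ of $\C^2$. It satisfies $\calA W_k=Y_k$ and $\calA\bfe=\bfe-Y_0$. Let $\rd$ be $\rd_x$ or $\rd_t$. Differentiating $(1+m)p_j=m_{j0}$ gives $\rd p_j=w(\rd m_{j0}-p_j\rd m)$, and hence
\[
 \rd Y_j=\rd W_j-p_j\rd W_0-(\rd p_j)W_0=\calA(\rd W_j-p_j\rd W_0).
\]
By Lemma~\ref{lem:W} and the definition of $S_{jk}$,
\begin{align*}
 \rd_xW_j-p_j\rd_xW_0&=W_{j+1}+p_j(iW_0-W_1)+S_{j1}\bfe,\\
 \rd_tW_j-p_j\rd_tW_0&=iW_{j+2}-p_j(W_1+iW_2)+S_{j1}W_0-iS_{j2}\bfe .
\end{align*}
Applying $\calA$ finishes the proof.
\end{proof}

\subsection{Uniform estimates}
By \eqref{eq:S}, the right-hand sides of \eqref{eq:Yx} and \eqref{eq:Yt} are built from the $Y_k$ alone. This allows us to estimate the $Y_j$ up to the blow-up time.

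\begin{prop}[Uniform estimates]\label{prop:uniform}
We have $Y_j\in X^{n-j}$ for $0\le j\le n$.
\end{prop}

\begin{proof}
We show by induction on $s$ that $Y_j\in X^s$ whenever $j+s\le n$.

\step1 The case $s=0$ follows from \eqref{eq:isometry} and Proposition~\ref{prop:Lax}.

\step2 Let $s=1$. By \eqref{eq:w basic} and \eqref{eq:v modulus}, $|Y_0|\lesssim1$. By \eqref{eq:S}, $\|S_{j1}\|_{L^2}\lesssim\|Y_j\|_{L^2}\|Y_1\|_{L^\infty}$. So \eqref{eq:Yx} and Step~1 yield
\begin{equation}\label{eq:H1}
 \|\rd_xY_j\|_{L^2}\lesssim1+\|Y_1\|_{L^\infty},\qquad j\le n-1.
\end{equation}
For each $t<T$ we have $Y_1(t)\in H^1$, and thus
\[
 \|Y_1\|_{L^\infty}^2\lesssim\|Y_1\|_{L^2}\|\rd_xY_1\|_{L^2}\lesssim1+\|Y_1\|_{L^\infty}<\infty .
\]
It follows that $\|Y_1\|_{L^\infty}\lesssim1$. Now \eqref{eq:H1} gives $Y_j\in X^1$ for $j\le n-1$.

\step3 Suppose that the claim holds up to some $s$ with $1\le s\le n-1$, and let $j\le n-s-1$. Then
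\[
 Y_0,\,Y_1,\,Y_j,\,Y_{j+1}\in X^s,\qquad Y_2,\,Y_{j+2}\in X^{s-1}.
\]
By \eqref{eq:S} and Lemma~\ref{lem:X}(1), $S_{j1}\in X^s$ and $S_{j2}\in X^{s-1}$. The same lemma, applied to \eqref{eq:Yx} and \eqref{eq:Yt}, gives $\rd_xY_j\in X^s$ and $\rd_tY_j\in X^{s-1}$. Together with $Y_j\in X^0$, this means that $Y_j\in X^{s+1}$.
\end{proof}

By Lemma~\ref{lem:X}(2), the functions $w,v,v_1,p_1$ extend to $t=T$, and
\begin{equation}\label{eq:Holder}
 w,v\in C^{L-1,1}([0,T]\times\R),\qquad v_1,p_1\in C^{L-1,\frac34}([0,T]\times\R).
\end{equation}
In particular, $w$ and $v$ are Lipschitz in $(t,x)$. They are also $C^1$ on $[0,T)\times\R$, since $u,m\in C^1_tH^1_x\cap C_tH^2_x$ there. Near the zeros of $w$, their equations take a simple form.

\begin{cor}\label{cor:pointwise}
Uniformly on $[0,T)\times\R$, we have
\begin{align}
 \rd_xw&=-i+O(|w|),&\rd_tw&=2i\Im p_1+O(|v|+|w|),\label{eq:dw}\\
 \rd_xv&=O(|v|+|w|),&\rd_tv&=-v_1+O(|v|+|w|),\label{eq:dv}\\
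 \rd_xp_1&=O(1),&\rd_tp_1&=iw\,\Pi_+(u_3\ol u)+O(1).\label{eq:dp}
\end{align}
\end{cor}

\begin{proof}
Since $n\ge3$, the functions $Y_j$ and $S_{jk}$ with $j,k\le2$ belong to $X^1$, so they are bounded. Lemma~\ref{lem:Y} with $j=1$ then gives \eqref{eq:dp}, because $p_3=w\Pi_+(u_3\ol u)$. For $j=0$ we have $\bfe-Y_0=(-v,w)$, and Lemma~\ref{lem:Y} reads
\begin{align*}
 \rd_xv&=wv_1+(ip_0-S_{01})v,&\rd_tv&=-p_0v_1+iwv_2+(S_{01}+iS_{02})v,\\
 \rd_xw&=-ip_0^2-w(p_1+S_{01}),&\rd_tw&=p_0(p_1-S_{01})-iw(p_2-S_{02}).
\end{align*}
Here $p_0=1-w$, and $S_{01}=\ol{p_1}+O(|v|+|w|)$ by \eqref{eq:S01}. This gives \eqref{eq:dw} and \eqref{eq:dv}.
\end{proof}

\section{Modulation estimates}\label{sec:mod}

\subsection{Blow-up points and bubbles}
Let $\Sigma\coloneqq\{x\in\R:w(T,x)=0\}$.

\begin{lem}\label{lem:Sigma}
The set $\Sigma$ is finite and nonempty, and $\|u(t)\|_{H^1}\to\infty$ as $t\to T$.
\end{lem}

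\begin{proof}
Since $1-w(T)\in H^1$, we have $w(T,x)\to1$ as $|x|\to\infty$, so $\Sigma$ is compact. The function $\rd_xw\in X^2$ is continuous up to $t=T$. Hence \eqref{eq:dw} gives $\rd_xw(T,\cdot)=-i$ on $\Sigma$. The points of $\Sigma$ are thus isolated, and $\Sigma$ is finite.

If $\Sigma$ were empty, then $|w|$ would be bounded away from zero for $t$ near $T$. As $v$ and $1-w$ are bounded in $H^n$, so would be $u=v/w$. This contradicts the definition of $T$. Finally, for $x^*\in\Sigma$ we have $\|u(t)\|_{H^1}^2\gtrsim|m(t,x^*)|\to\infty$.
\end{proof}

For the rest of this section, fix $\xi^*\in\Sigma$. By \eqref{eq:dw}, there are small $r,\delta>0$ such that $\rd_x\Im w\le-\frac12$ on the rectangle
\[
 \Omega\coloneqq[T-\delta,T]\times[\xi^*-r,\xi^*+r].
\]
Also, $|w(t,\xi^*)|\lesssim T-t$. If $\delta$ is small compared with $r$, the equation
\[
 \Im w(t,\xi(t))=0
\]
therefore defines a unique curve $(t,\xi(t))$ in $\Omega$, and $|\xi(t)-\xi^*|\lesssim T-t$. By the implicit function theorem, $\xi$ is $C^1$ for $t<T$, with
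\[
 \xi'(t)=-\frac{\Im\rd_tw}{\Im\rd_xw}(t,\xi(t)).
\]
By \eqref{eq:Holder}, this quotient is bounded on $\Omega$, and it is of class $C^{L-2,1}$ if $L\ge2$. Induction on the number of derivatives gives
\begin{equation}\label{eq:xi reg}
 \xi\in C^{L-1,1}([T-\delta,T]).
\end{equation}

We define a scale $\mu$ and a phase $\theta$ by
\[
 Z(t)\coloneqq\tfrac i{\sqrt2}\,v(t,\xi(t))=\sqrt{\mu(t)}\,e^{i\theta(t)}.
\]
Put $\omega(t)\coloneqq w(t,\xi(t))$. This number is real, it is positive for $t<T$ by \eqref{eq:w basic}, and $\omega(t)\lesssim T-t$. For small $\delta$, \eqref{eq:v modulus} gives
\begin{equation}\label{eq:mu}
 \mu=|Z|^2=\omega-\omega^2\sim\omega .
\end{equation}
Thus $Z(t)\ne0$ for $t<T$, and $Z(T)=0$.

\begin{prop}[Decomposition]\label{prop:bubble}
If $r$ and $\delta$ are small enough, then
\[
 \big|u(t,x)-[\calR]_{\mu(t),\theta(t),\xi(t)}(x)\big|\lesssim1\qquad\text{for }(t,x)\in\Omega,\ t<T.
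\]
\end{prop}

\begin{proof}
Set $w_*\coloneqq\mu-i(x-\xi)$, so that
\[
 [\calR]_{\mu,\theta,\xi}(x)=\frac{\sqrt2\,Z}{x-\xi+i\mu}=\frac{v(t,\xi)}{w_*}.
\]
For $y$ between $\xi$ and $x$, we have $|w(t,y)|\lesssim\omega+|x-\xi|\lesssim|w_*|$. Integrating the first equation in \eqref{eq:dw} from $\xi$ to $x$ and using \eqref{eq:mu}, we obtain $|w-w_*|\lesssim|w_*|^2$. In particular, $|w|\ge\frac12|w_*|$ if $\Omega$ is small. Since $v$ is bounded and Lipschitz,
\[
 \Big|\frac vw-\frac{v(t,\xi)}{w_*}\Big|\le\frac{|v-v(t,\xi)|}{|w|}+|v(t,\xi)|\,\frac{|w-w_*|}{|w||w_*|}\lesssim1 .\qedhere
\]
\end{proof}

\subsection{Evolution of the parameters}

\begin{prop}[Modulation estimates]\label{prop:mod}
There are $G\in C^{L-1,\frac34}([T-\delta,T])$ and $\nu^*\in\R$ such that, for $T-\delta\le t<T$,
\begin{align}
 Z'(t)&=G(t)+O(|Z(t)|),\label{eq:Z ode}\\
 \xi'(t)&=-2\nu^*+O(T-t).\label{eq:xi ode}
\end{align}
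\end{prop}

\begin{proof}
By \eqref{eq:mu} and the Lipschitz continuity of $Z$, we have
\begin{equation}\label{eq:on curve}
 |v|+|w|\lesssim|Z|\lesssim T-t\qquad\text{at the point }(t,\xi(t)).
\end{equation}

\step1 Since $\xi'$ is bounded, the chain rule, \eqref{eq:dv}, and \eqref{eq:on curve} give \eqref{eq:Z ode} with
\[
 G(t)\coloneqq-\tfrac i{\sqrt2}\,v_1(t,\xi(t)).
\]
This function is of class $C^{L-1,\frac34}$ by \eqref{eq:Holder} and \eqref{eq:xi reg}.

\step2 Differentiate $\Im w(t,\xi(t))=0$ and use \eqref{eq:dw}, \eqref{eq:on curve}, and $\rd_xp_1=O(1)$. This yields
\[
 \xi'(t)=2\Im p_1(t,\xi^*)+O(T-t).
\]
So \eqref{eq:xi ode} holds with $\nu^*=-\Im p_1(T,\xi^*)$, once we show that
\begin{equation}\label{eq:p1 Lip}
 |p_1(t,\xi^*)-p_1(T,\xi^*)|\lesssim T-t .
\end{equation}
For $L\ge2$ this is contained in \eqref{eq:Holder}. The following argument also covers $L=1$.

Fix $t$ and put $\tau=T-t$. Let $\varphi(x)=\tau^{-1}\chi((x-\xi^*)/\tau)$, where $\chi\in C_c^\infty(-1,1)$ is a fixed function with $\int\chi=1$. Since $p_1$ is Lipschitz in $x$,
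\begin{equation}\label{eq:average}
 p_1(s,\xi^*)=\int\varphi\,p_1(s)\,dx+O(\tau),\qquad t\le s\le T.
\end{equation}
For $t\le s<T$ we have $|w(s)|\lesssim\tau$ on the support of $\varphi$. Hence $\|\varphi w\|_{L^2}\lesssim\tau^{1/2}$ and $\|\rd_x(\varphi w)\|_{L^2}\lesssim\tau^{-1/2}$, so that
\[
 \|\Pi_-(\varphi w)\|_{L^\infty}^2\lesssim\|\varphi w\|_{L^2}\|\rd_x(\varphi w)\|_{L^2}\lesssim1 .
\]
By \eqref{eq:dp} and \eqref{eq:Pi},
\[
 \Big|\frac d{ds}\int\varphi\,p_1(s)\,dx\Big|\lesssim1+\Big|\int u_3\ol u\,\Pi_-(\varphi w)\,dx\Big|\lesssim1+\|u_3\|_{L^2}\|u\|_{L^2}\lesssim1 .
\]
Integrating over $[t,T]$ and using \eqref{eq:average}, we get \eqref{eq:p1 Lip}.
\end{proof}

\section{Classification of blow-up}\label{sec:class}

\begin{lem}[Identification of the rates]\label{lem:rates}
For each $\xi^*\in\Sigma$, the parameters $(\mu,\theta,\xi)$ satisfy \eqref{eq:center} with $x^*=\xi^*$, and exactly one of \eqref{eq:quantized} and \eqref{eq:exotic}.
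\end{lem}

\begin{proof}
Integrating \eqref{eq:xi ode} gives \eqref{eq:center}. Write $\tau=T-t$. Since $Z(T)=0$, \eqref{eq:Z ode} gives
\[
 Z(t)=-\int_t^TG\,ds+O\Big(\tau\sup_{[t,T]}|Z|\Big).
\]
For small $\tau$ this implies $\sup_{[t,T]}|Z|\lesssim\int_t^T|G|\,ds$, and therefore
\begin{equation}\label{eq:Z int}
 Z(t)=-\int_t^TG\,ds+O\Big(\tau\int_t^T|G|\,ds\Big).
\end{equation}
As $G\in C^{L-1,\frac34}$, Taylor's formula provides $g_1,\dots,g_L\in\C$ with
\[
 G(t)=\sum_{k=1}^Lg_k\tau^{k-1}+O(\tau^{L-\frac14}).
\]
If all $g_k$ vanish, then \eqref{eq:Z int} gives $\mu=|Z|^2\lesssim\tau^{2L+\frac32}$, which is \eqref{eq:exotic}. Otherwise, let $g_k$ be the first nonzero coefficient. Then \eqref{eq:Z int} gives
\[
 \sqrt\mu\,e^{i\theta}=Z=-\frac{g_k}k\,\tau^k+O(\tau^{k+\frac34}).
\]
This yields \eqref{eq:quantized} with $\ell=|g_k|^2/k^2$ and $\gamma^*=\arg(-g_k)$. The two regimes exclude each other, since $2k<2L+\frac32$.
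\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:Sigma}, the time $T$ of Sections~\ref{sec:prelim}--\ref{sec:mod} is the blow-up time in Assumption~\ref{assum}, and we can choose $\xi^*\in\Sigma$. It remains to compare the associated parameters $(\mu,\theta,\xi)$ with $(\lambda,\gamma,x)$.

The length of the interval $I_t=[\xi-\mu,\xi+\mu]$ tends to zero. So \eqref{eq:assum} and Proposition~\ref{prop:bubble} give
\[
 \big\|[\calR]_{\lambda,\gamma,x(t)}-[\calR]_{\mu,\theta,\xi}\big\|_{L^2(I_t)}\le\|u^*\|_{L^2(I_t)}+o(1)+O(\sqrt\mu)\to0 .
\]
After rescaling $I_t$ to $[-1,1]$, this says that
\[
 \frac{a(t)}{y+b(t)}\to\frac1{y+i}\ \text{ in }L^2(-1,1),\qquad a\coloneqq\sqrt{\frac\lambda\mu}\,e^{i(\gamma-\theta)},\quad b\coloneqq\frac{\xi-x(t)+i\lambda}\mu .
\]
Every sequence of times tending to $T$ has a subsequence along which the convergence holds almost everywhere. Along it, the affine functions $(y+b)/a$ converge to $y+i$ at two distinct points, so their coefficients converge. Hence $a(t)\to1$ and $b(t)\to i$ as $t\to T$, that is,
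\[
 \lambda/\mu\to1,\qquad\gamma-\theta\to0,\qquad x(t)-\xi(t)=o(\mu).
\]
In particular, $x^*=\xi^*$. Since $\mu\lesssim(T-t)^2$ in both regimes, all conclusions of Lemma~\ref{lem:rates} pass from $(\mu,\theta,\xi)$ to $(\lambda,\gamma,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Write $\Sigma=\{x_1^*,\dots,x_N^*\}$, and let $(\lambda_j,\gamma_j,x_j)$ be the parameters $(\mu,\theta,\xi)$ associated with $x_j^*$. By Lemma~\ref{lem:rates}, it suffices to show that $\rho(t)\coloneqq u(t)-\sum_j[\calR]_{\lambda_j,\gamma_j,x_j}$ converges in $L^2$.

For small $\epsilon>0$, let $E=\{x:\operatorname{dist}(x,\Sigma)\ge\epsilon\}$. Each bubble tends to zero in $L^2(E)$. By Proposition~\ref{prop:uniform}, $v(t)$ converges in $L^2$ and $w(t)$ converges uniformly. Since $|w(T,\cdot)|$ is bounded away from zero on $E$, both $u=v/w$ and $\rho$ converge in $L^2(E)$.

Near $x_j^*$, the bubbles with other indices are bounded. So Proposition~\ref{prop:bubble} gives $|\rho|\lesssim1$ outside $E$, uniformly in $\epsilon$. Thus
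\[
 \limsup_{t,t'\to T}\|\rho(t)-\rho(t')\|_{L^2}\lesssim\sqrt\epsilon,
\]
and we let $\epsilon\to0$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:Lax}}\label{app}

We verify the Lax equation of \cite{GL,KKK} in a form with a bounded generator. For $f,g\in H^1$, let $K[f,g]h\coloneqq f\,\Pi_+(\ol gh)$. This operator is bounded on $L^2$ and on $H^1$. It is linear in $f$ and antilinear in $g$, and $K[f,g]^*=K[g,f]$. In this notation, $\calD=\rd_x-iK[u,u]$, which is skew-adjoint with domain $H^1$. We also define the bounded skew-adjoint operator
\[
 B\coloneqq K[u,u_1]-K[u_1,u],\qquad\text{so that}\qquad Bu_j=m_{j1}u-m_{j0}u_1 .
\]

\step1 We rewrite the equation. The proof of \eqref{eq:Wx} did not use Proposition~\ref{prop:Lax}, and \eqref{eq:Wx} gives
\[
 \rd_{xx}u=u_2+imu_1+(im_{10}+i\rd_xm-m^2)u,\qquad\rd_xm=m_{10}+m_{01}+im^2 .
\]
Hence \eqref{CM} reads
\begin{equation}\label{eq:ut}
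 \rd_tu=i\rd_{xx}u+2u\,\rd_xm=iu_2-mu_1+m_{01}u=iu_2+Bu .
\end{equation}

\step2 We show that $\rd_t\calD=[B,\calD]$. By \eqref{eq:product} and \eqref{eq:Pi},
\[
 K[f_1,g_1]\,K[f_2,g_2]=K[f_1\Pi_+(f_2\ol{g_1}),g_2]+K[f_1,g_2\Pi_+(g_1\ol{f_2})].
\]
For $f,g\in H^2$ we also have $[\rd_x,K[f,g]]=K[\rd_xf,g]+K[f,\rd_xg]$. These two identities imply
\[
 [\calD,K[f,g]]=K[\calD f,g]+K[f,\calD g]+iK[f\Pi_+(u\ol g),u]-iK[u,g\Pi_+(u\ol f)].
\]
Subtracting the case $(f,g)=(u,u_1)$ from the case $(f,g)=(u_1,u)$, we obtain
\[
 [B,\calD]=K[u_2,u]-K[u,u_2]-iK[Bu,u]-iK[u,Bu].
\]
By \eqref{eq:ut}, the right-hand side equals $-iK[\rd_tu,u]-iK[u,\rd_tu]=\rd_t\calD$.

\step3 The operator $B(t)$ is norm continuous in $t<T$, both on $L^2$ and on $H^1$. So the solution of $U'=BU$, $U(0)=1$, is unitary on $L^2$ and invertible on $H^1$. By Step~2, $U(t)^{-1}\calD(t)U(t)=\calD(0)$ on $H^1$. By \eqref{eq:ut}, the function $\psi=U^{-1}u$ then solves $\rd_t\psi=i\calD(0)^2\psi$. Since $\calD(0)^2$ is self-adjoint, we get $\psi(t)=e^{it\calD(0)^2}u(0)$, and hence
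\[
 u_j(t)=U(t)\,e^{it\calD(0)^2}u_j(0),\qquad0\le j\le n .
\]
This proves that $\|u_j(t)\|_{L^2}$ is conserved. If $j\le n-2$, then $u_j(0)$ lies in the domain of $\calD(0)^2$. We may then differentiate in $L^2$ and obtain $\rd_tu_j=iu_{j+2}+Bu_j$, which is \eqref{eq:uj}.\qed

\begin{thebibliography}{99}

\bibitem{ABW}
A.~G. Abanov, E.~Bettelheim, and P.~Wiegmann.
Integrable hydrodynamics of Calogero--Sutherland model: bidirectional Benjamin--Ono equation.
\emph{J. Phys. A}, 42(13):135201, 2009.

\bibitem{CFL}
A.~Chapouto, J.~Forlano, and T.~Laurens.
On the well-posedness of the intermediate nonlinear Schr\"odinger equation on the line.
Preprint arXiv:2511.00302, 2025.

\bibitem{CP}
J.~Chen and D.~E. Pelinovsky.
Traveling periodic waves and breathers in the nonlocal derivative NLS equation.
\emph{Nonlinearity}, 38(7):075016, 2025.

\bibitem{CL}
X.~Chen and E.~Lenzmann.
Finite-time blow-up for the Calogero--Sutherland derivative NLS on $\mathbb T$.
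Preprint arXiv:2605.28789, 2026.

\bibitem{CMR}
J.~A. Cima, A.~L. Matheson, and W.~T. Ross.
\emph{The Cauchy Transform}.
Math. Surveys Monogr. 125, Amer. Math. Soc., 2006.

\bibitem{MP}
R.~P. de~Moura and D.~Pilod.
Local well posedness for the nonlocal nonlinear Schr\"odinger equation below the energy space.
\emph{Adv. Differential Equations}, 15(9--10):925--952, 2010.

\bibitem{GL}
P.~G\'erard and E.~Lenzmann.
The Calogero--Moser derivative nonlinear Schr\"odinger equation.
\emph{Comm. Pure Appl. Math.}, 77(10):4008--4062, 2024.

\bibitem{JKKK}
U.~Jeong, K.~Kim, T.~Kim, and S.~Kwon.
Classification of single-bubble blow-up solutions for Calogero--Moser derivative nonlinear Schr\"odinger equation.
Preprint arXiv:2601.07410, 2026.

\bibitem{JK}
U.~Jeong and T.~Kim.
Quantized blow-up dynamics for Calogero--Moser derivative nonlinear Schr\"odinger equation.
Preprint arXiv:2412.12518, 2024.

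\bibitem{KLV}
R.~Killip, T.~Laurens, and M.~Vi\c{s}an.
Scaling-critical well-posedness for continuum Calogero--Moser models on the line.
\emph{Commun. Am. Math. Soc.}, 5:284--320, 2025.

\bibitem{KKK}
K.~Kim, T.~Kim, and S.~Kwon.
Construction of smooth chiral finite-time blow-up solutions to Calogero--Moser derivative nonlinear Schr\"odinger equation.
Preprint arXiv:2404.09603, to appear in \emph{Mem. Amer. Math. Soc.}

\bibitem{KK}
T.~Kim and S.~Kwon.
Soliton resolution for Calogero--Moser derivative nonlinear Schr\"odinger equation.
Preprint arXiv:2408.12843, 2024.

\bibitem{LT}
C.~Liaw and S.~Treil.
Singular integrals, rank one perturbations and Clark model in general situation.
arXiv:1506.00072, 2015.

\bibitem{Mat}
Y.~Matsuno.
Multiphase solutions and their reductions for a nonlocal nonlinear Schr\"odinger equation with focusing nonlinearity.
\emph{Stud. Appl. Math.}, 151(3):883--922, 2023.

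\bibitem{NAH}
F.~Nijhoff, J.~Atkinson, and J.~Hietarinta.
Soliton solutions for ABS lattice equations: I. Cauchy matrix approach.
\emph{J. Phys. A}, 42(40):404005, 2009.

\bibitem{TZ}
S.-F. Tian and T.~Zhang.
Soliton resolution conjecture for the Calogero--Moser derivative nonlinear Schr\"odinger equation in the scaling-critical space.
Preprint arXiv:2609.39471, 2026.

\end{thebibliography}

\end{document}
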